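\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{it}{}{}{\itshape}{}{\bfseries}{}{.6em}{\thmname{#1} \thmnumber{(#2)}\thmnote{ {\normalfont(#3)}}}
\newtheoremstyle{rm}{}{}{}{}{\bfseries}{}{.6em}{\thmname{#1} \thmnumber{(#2)}}
\theoremstyle{it}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{rm}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{A Multiplicity-Polar Theorem for Modules of Arbitrary Colength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When an ideal of finite colength is deformed, its multiplicity at the origin can only drop. What is lost can be seen in the nearby fiber: it is carried off by the other zeros of the ideal and by a polar curve. Gaffney's Multiplicity-Polar Theorem \cite[Corollary 1.4]{G1} extends this count to a pair of modules $M\subset N$ on a family $\X\to Y$ with fibers of dimension $d$. The drop in the total multiplicity of the pair is the difference of the degrees over $Y$ of the codimension $d$ polar varieties of $M$ and $N$. There are two hypotheses. The modules must have the same integral closure off a set finite over $Y$, and the transform of $\X$ by $M$ must specialize away from the origin.

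The first hypothesis is a serious restriction. A Jacobian module has finite colength in its ambient free module only for isolated complete intersection singularities, and in other cases a suitable $N$ has to be built, usually from the whole family. Gaffney considered using instead a sequence of numbers, one for each dimension in the support of $N/M$. He found that they can all be constant in a family which has a polar curve, because a change in dimension one can cancel a change in dimension zero \cite{G2}. In \cite{G1} he calls this a problem of scales.

In this paper we remove both hypotheses, and we allow $M$ and $N$ to have different ranks. We show that for any pair the multiplicity $e(M+\m^\nu N,N)$ is eventually a polynomial $\sum e_i\nu^i$, and we call its coefficients the Segre numbers of the pair. They are integers which depend only on the fiber. Our main result, Theorem \ref{main}, computes the change in every $e_i$ in a one-parameter family. The change in $e_0$ is Gaffney's difference of polar degrees together with two explicit terms, one for each hypothesis dropped. The theorem settles the problem of scales: when $N$ is free, any cancellation against the polar curve in $e_0$ forces a jump in some higher $e_i$. Over a base of any dimension, assuming only that $N$ specializes (as a free module does), we characterize the families with constant Segre numbers and prove a principle of specialization of integral dependence (Corollaries \ref{base} and \ref{psid}).

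The closest earlier work is of two kinds. Rangachev \cite[Corollary 2.9]{R} derived Gaffney's theorem, with its finiteness hypothesis, from an excess-degree formula. The conservation of number argument which opens the proof of Theorem \ref{main} is the one he uses. His local volume formula needs no module $N$, but its restricted volumes are defined using the total space. For ideals, Gaffney and Gassler \cite{GG} introduced Segre numbers and proved their lexicographic semicontinuity and the specialization principle. These results were made algebraic and sharpened in \cite{PTUV}, \cite{CPU} and \cite{CC}. Our numbers reduce to theirs when $N=\OO_X$. For modules they carry binomial weights, and Example \ref{scales} shows that the weights are essential. The idea of adding a high power of the maximal ideal is borrowed from the L\^e--Iomdine formulas (see \cite{Ma}); it is used for mixed multiplicities in \cite{BA}.

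Section 1 contains the theorem and its corollaries. In section 2 we deduce a Rees theorem for arbitrary modules (Theorem \ref{rees}) and a fiberwise sufficient condition for W$_f$ which needs neither isolated singularities nor complete intersections (Theorem \ref{wf}). We end by showing that no invariant of the fibers can compute the degree of the polar curve in general, so some additional term in Theorem \ref{main} is unavoidable.

\section{The Multiplicity-Polar Theorem for Arbitrary Pairs}

All our spaces are projective over an analytic germ, and we shrink representatives as needed. They may be viewed as schemes over the local ring of the germ, so the theory of divisors in \cite[Chapters 1--3 and 20.1]{F} applies. We use the projection formula, conservation of number, and the rule $D\cdot[E]=E\cdot[D]$ in the Chow group of $|D|\cap|E|$ \cite[Theorem 2.4]{F}. The degree $\int$ is applied only to classes with compact support. We write $\sigma_j$ for the sum of all monomials of degree $j$ in its arguments, and we set $\dim\emptyset=-\infty$.

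Let $(X,0)\subset\C^n$ be generically reduced of pure dimension $d\ge1$, with maximal ideal $\m$. Let $M\subset N\subset F=\OO_X^p$, where $N$ has generic rank $e\ge1$ on every component, and put $r=d+e-1$. The transform $T_N(X)\subset X\times\PP$ is the closure of the projectivized row spaces of a matrix of generators of $N$ at the points of maximal rank. It has pure dimension $r$. Denote its hyperplane class by $l_N$. The elements of $M$ are sections of $\OO(1)$ on $T_N(X)$, so they define an ideal $\rho(M)$. The integral closures $\overline M$ and $\overline N$ agree exactly where $\rho(M)$ has no zeros.

Let $Z\subset X\times\PP$ be an irreducible variety of dimension $r$ not lying over the origin, and let $J$ be an ideal whose zeros lie over the origin. Choose a proper birational map $f\colon Z'\to Z$ with $J\OO_{Z'}=\OO(-G)$ invertible, and set
\begin{equation}\label{def}
e(J;Z)=\int\sigma_{r-1}(\xi,l_N)\;G\cdot[Z'],\qquad \xi=l_N-G.
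\end{equation}
Extend this linearly to cycles. If $f$ is any proper map from an $r$-dimensional variety on which $J$ becomes invertible, the projection formula shows that the integral is $e(J;f_*[Z'])$.

When $\overline M=\overline N$ off the origin, the multiplicity of the pair is $e(M,N)=e(\rho(M);[T_N(X)])$. We use two results of Kleiman and Thorup \cite[\S6]{KT}. If $M\subset M'\subset N$ and $N/M$ has finite length, then $e(M,N)=e(M,M')+e(M',N)$. Moreover $e(M,M')\ge0$, with equality if and only if $\overline M=\overline{M'}$.

For an arbitrary pair put $M_\nu=M+\m^\nu N$, so that $\rho(M_\nu)=\rho(M)+\m^\nu$. After a blowup both summands are invertible, so we begin with the following construction.

Let $D$ and $E$ be effective Cartier divisors on a reduced equidimensional space $B$, with local equations $\delta$ and $\epsilon$. Write $[D]=D^0+D'$, where $D^0$ consists of the components contained in $|E|$, and put $\Sigma=|D'|\cap|E|$. Let $B_\nu$ be the blowup of $\OO(-D)+\OO(-\nu E)$, with exceptional divisor $G$. It is the closure of the graph $[u_1:u_2]=[\delta:\epsilon^\nu]$ in the $\PP^1$-bundle
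$$q\colon\PP\bigl(\OO(-D)\oplus\OO(-\nu E)\bigr)\to B.$$
Let $A_j$ be the section $u_j=0$, which we identify with $B$, and let $S$ be the divisor $\delta u_2=\epsilon^\nu u_1$. Then $S$ is linearly equivalent to $A_2+D$, and $G=\nu E-A_2$ on $B_\nu$.

\begin{lem}\label{two}
For all large $\nu$ the following hold.

a) $[S]=[B_\nu]+q^*D^0$, \ $A_1\cdot[B_\nu]=D'$, \ and \ $A_2\cdot[B_\nu]=\nu[E]-D^0$.

b) If $B$ is normal, then $B_\nu\to B$ is an isomorphism off $\Sigma$, and $B_\nu$ contains $q^{-1}(\Sigma)$. It lies in $A_1$ over $|D'|-\Sigma$ and in $A_2$ over $|E|-\Sigma$.
\end{lem}

\begin{proof}
Off $|D|\cap|E|$ we have $S=B_\nu$. So every other component of $S$ is $q^{-1}(W)$ for a component $W$ of $D^0$. The local ring of $B$ along $W$ has dimension one, so for large $\nu$ the element $\epsilon^\nu$ is $\delta$ times a nonunit of this ring. Hence the equation of $S$ is $\delta$ times a unit at the generic point of $q^{-1}(W)$. This proves the first formula. The other two follow because $S$ cuts out $D$ on $A_1$ and $\nu E$ on $A_2$.

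For b), take $\nu$ larger than every coefficient of $D^0$. The function $\delta/\epsilon^\nu$ has zero divisor $D'$, and its polar divisor has support $|E|$. By normality, it or its inverse is holomorphic at each point off $\Sigma$. This gives the assertions off $\Sigma$. Taking limits, the fiber of $B_\nu$ over a point of $\Sigma$ meets both $A_1$ and $A_2$. It is connected by Zariski's Main Theorem, so it is all of $\PP^1$.
\end{proof}

When $B$ maps to $X\times\PP$, we put $l_M=l_N-D$, $h=-E$, $l_\nu=l_N+\nu h$, and
$$c_i=\sum_{a+b=r-1-i}\binom{i+b}{i}\,l_M^a\,l_N^b,\qquad\hbox{so that}\qquad\sigma_{r-1}(l_M,l_\nu)=\sum_i\nu^ih^ic_i.$$
The class $\xi=l_N-G$ extends to the $\PP^1$-bundle as $l_N+c_1\OO(1)$. The disjoint sections $A_1$ and $A_2$ have classes $\xi-l_M$ and $\xi-l_\nu$. Therefore
\begin{equation}\label{push}
\xi|A_2=l_M,\qquad q_*\xi^j=\sigma_{j-1}(l_M,l_\nu).
\end{equation}

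\begin{prp}\label{poly}
Let $Z$ be as in \eqref{def} and let $J$ be any ideal on $Z$. There are integers $e_i(J;Z)$ such that
$$e(J+\m^\nu;Z)=\sum_{i=0}^d e_i(J;Z)\,\nu^i\qquad\hbox{for all large }\nu.$$
If $J\ne0$, let $B$ be the blowup of $Z$ along $J\m$, and let $D$ and $E$ be the divisors of $J$ and $\m$. Then
$$e_0(J;Z)=\int c_0\,D^0,\qquad e_i(J;Z)=\int h^{i-1}c_i\;E\cdot D'\quad(i\ge1).$$
\end{prp}

\begin{proof}
On $|E|$ the class $h$ comes from the projectivized tangent cone of $X$, so $h^d=0$ there. If $J=0$, the multiplicity is $\nu\int\sigma_{r-1}(l_\nu,l_N)[E]$ on the blowup of $\m$, which is a polynomial of degree at most $d$.

Suppose $J\neq0$, and work in the Chow group of the compact space $q^{-1}|E|$. A subscript $A_2$ denotes the copy of a cycle in $A_2$. By Lemma \ref{two}a,
\begin{align*}
E\cdot[B_\nu]&=S\cdot q^*[E]-q^*(E\cdot D^0)\\
&=[E]_{A_2}+q^*(D\cdot[E]-E\cdot D^0)=[E]_{A_2}+q^*(E\cdot D').
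\end{align*}
Since $G=\nu E-A_2$, the same lemma gives $G\cdot[B_\nu]=D^0_{A_2}+\nu\,q^*(E\cdot D')$. By \eqref{def} and \eqref{push},
$$e(J+\m^\nu;Z)=\int\sigma_{r-1}(l_M,l_N)\,D^0+\nu\int\sigma_{r-2}(l_M,l_\nu,l_N)\;E\cdot D'.$$
Finally, as polynomials,
$$\nu\,\sigma_{r-2}(l_M,l_\nu,l_N)=\frac{\sigma_{r-1}(l_M,l_\nu)-\sigma_{r-1}(l_M,l_N)}{h}=\sum_{i\ge1}\nu^ih^{i-1}c_i.\qedhere$$
\end{proof}

We call $e_i(M,N)=e_i(\rho(M);[T_N(X)])$ the {\it Segre numbers of the pair}. If $\overline M=\overline N$ off the origin, then $D'=0$, so $e_0=e(M,N)$ and the others vanish. If $N=\OO_X$, then $l_N=0$, and the formulas above are the intersection formulas for the Segre numbers of an ideal (\cite{GG}, \cite[Theorem 3.5]{CC}), indexed here by dimension.

We turn to families.

\medskip
{\bf Setup:} $Y$ is a smooth germ of dimension $k\ge1$, and $\X\subset Y\times\C^n$ has pure dimension $d+k$. Its fibers $X(y)$ are generically reduced of pure dimension $d$. We have modules $M\subset N\subset F=\OO_\X^p$, with images $M(y)\subset N(y)$ in $F|X(y)$. On each component of each fiber, $N(y)$ has generic rank $e$ and $M(y)$ is generically nonzero. Now $\m$ is the ideal generated by the coordinates of $\C^n$. We write $e_i(y)$ for $e_i(M(y),N(y))$ at the point $(y,0)$, and set it equal to zero if this point is not in $\X$.
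\medskip

Let $C$ be the set where $\X\to Y$ is not a submersion of manifolds or $N$ has rank less than $e$. It is nowhere dense in every fiber. Off $C$, the space $T_N(\X)$ is a projective bundle whose formation commutes with base change. Every component of a fiber $T_N(\X)(y)$ has dimension at least $r$. We say that $N$ {\it specializes} if $T_N(\X)(0)$ and $T_{N(0)}(X(0))$ agree as sets, except possibly over the origin. This holds if $N=F$. If $N$ specializes then so does $M_\nu$, since it equals $N$ off $Y\times0$.

For $L=M$, $N$ or $M_\nu$, let $\Gamma(L)$ be the image in $\X$ of the intersection of $T_L(\X)$ with $r$ general hyperplanes. On components where $L$ has rank $e$, this is the polar variety of codimension $d$, and the intersection maps birationally onto it \cite[Lemma 1.2]{G1}. On the other components its germ is empty. The germ $\Gamma(L)$ is empty if and only if the fiber of $T_L(\X)$ over the origin has dimension less than $r$. When $\Gamma(L)$ is finite over $Y$, its degree is denoted $\mult_Y\Gamma(L)$.

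If $k=1$, let $t$ be a coordinate on $Y$, and let $\{\ \}^0$ denote the part of a cycle lying over the origin of $\X$. For any proper modification $B'$ of $T_N(\X)$ which maps to $T_L(\X)$,
\begin{equation}\label{deg}
\mult_Y\Gamma(L)=\int l_L^r\,\{\dv(t)\cdot[B']\}^0.
\end{equation}
Indeed, the other components of $\dv(t)$ meet the fiber over the origin in dimension less than $r$. So, near that fiber, the curve cut out by $r$ general hyperplanes misses them, and both sides of \eqref{deg} equal the intersection number of this curve with $\dv(t)$. We define an effective cycle $V$ by
$$\dv(t)\cdot[T_N(\X)]=[T_{N(0)}(X(0))]+V+\{\dv(t)\cdot[T_N(\X)]\}^0,$$
and we put $e_i(V)=e_i(\rho(M);V)$. Thus $V=0$ exactly when $N$ specializes.

The Setup is preserved by pullback along an arc $\phi\colon(\C,0)\to(Y,0)$. The next lemma lets us pass from one parameter to several.

\begin{lem}\label{arc}
Suppose $N$ specializes. Then $\Gamma(N)$ is finite over $Y$, and $\phi^*N$ specializes for every arc $\phi$. There is a proper analytic subgerm $Y_N\subset Y$ such that $\mult\Gamma(\phi^*N)=\mult_Y\Gamma(N)$ whenever $\phi$ does not lie in $Y_N$.
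\end{lem}

\begin{proof}
Put $T=T_N(\X)$. The special fiber of the transform by $\phi^*N$ lies in $T(0)$, so $\phi^*N$ specializes. A general plane $\Lambda_0\subset\PP$ of codimension $r$ misses $T_{N(0)}(X(0))$ near the origin. Hence $T(0)\cap\Lambda_0$ lies over the origin, and $\Gamma(N)$ is finite over $Y$.

It also follows that, for a small neighborhood $\Omega$ of $\Lambda_0$ in the Grassmannian, the space $I=\{(z,\Lambda):z\in T\cap\Lambda\}$ is proper over $Y\times\Omega$. The two have the same dimension, and by conservation of number the degree of this map is $\mult_Y\Gamma(N)$. The part of $I$ over $C$ has smaller dimension, so its image $H$ is a proper analytic subset. Let $Y_N=\{y:y\times\Omega\subset H\}$.

If $\phi$ does not lie in $Y_N$, then the fiber of $I$ over a general $(\phi(t),\Lambda)$ lies off $C$, where $T$ commutes with base change. So the incidence space of $\phi^*N$ has the same degree as $I$. Computed at $(0,\Lambda_0)$, that degree is the right side of \eqref{deg} for $\phi^*N$.
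\end{proof}

From now on $B$ is the normalized blowup of $T_N(\X)$ along $\rho(M)\m$, and $D$ and $E$ are the divisors of $\rho(M)$ and $\m$. The set $\Sigma$ is proper over $Y$ and is empty or of pure dimension $r+k-2$. Its fiber $\Sigma(y)$ is the fiber of $|D'|$ over $(y,0)$, and has expected dimension $r-2$. The classes $l_M$ and $l_\nu$ are globally generated, and their sum is ample relative to $\X$. Hence
\begin{equation}\label{pos}
\int\sigma_w(l_M,l_\nu)\,[W]>0
\end{equation}
for every compact subvariety $W\subset B$ of dimension $w$.

Suppose $k=1$. For each component $Z$ of $\{t=0\}$ in $B$, let $b_Z=\ord_Zt$. Write $D'=D^h+\sum a_ZZ$, where $t$ vanishes on each $Z$ in the sum and on no component of $D^h$. For these $Z$, the function $t^{a_Z}/\delta^{b_Z}$ has order zero along $Z$. It therefore restricts to a nonzero meromorphic function on $Z$, whose divisor does not depend on the choice of $\delta$. Define two cycles of dimension $r-1$ on $\Sigma(0)$ by
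$$K_0=\Bigl\{\dv(t)\cdot D^h+\sum_{Z\subset|D'|}\dv_Z\bigl(t^{a_Z}/\delta^{b_Z}\bigr)\Bigr\}^0,\qquad K_1=\sum_{Z\subset|D'|}b_Z\,E\cdot Z,$$
and put
$$\kappa_0=\int c_0K_0,\qquad\kappa_i=\int h^ic_iK_0+\int h^{i-1}c_{i-1}K_1\quad(i\ge1).$$

\begin{lem}\label{fiber}
Suppose $k=1$ and $\nu$ is large. Then
$$\dv(t)\cdot[B_\nu]=\sum b_Z\widetilde Z+q^*(K_0+\nu K_1),$$
where $Z$ runs over all components of $\{t=0\}$ in $B$ and $\widetilde Z$ is its strict transform. The cycle $K_0+\nu K_1$ is effective, and its components are exactly the components of $\Sigma(0)$ of dimension $r-1$.
\end{lem}

\begin{proof}
By Lemma \ref{two}b, the left side is $\sum b_Z\widetilde Z+\sum\beta_W\,q^*[W]$, where $W$ runs over the components of $\Sigma(0)$ of dimension $r-1$ and each $\beta_W$ is positive. We must compute $\beta_W$.

We use the reciprocity law for tame symbols \cite{St}. If $f$ and $g$ are nonzero elements of a two-dimensional Noetherian local domain $A$, then
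$$\sum_{{\rm ht}\,\mathfrak p=1}\ord_{A/\mathfrak p}\,\partial_{\mathfrak p}(f,g)=0.$$
Here $\partial_{\mathfrak p}(f,g)$ is the residue class of $\pm f^{\ord_{\mathfrak p}g}/g^{\ord_{\mathfrak p}f}$ whenever $A_{\mathfrak p}$ is a discrete valuation ring or one of $f,g$ is a unit in it. Take for $A$ the local ring of $B_\nu$ along the copy of $W$ in $A_1$, and take $f=t$ and $g=u_1/u_2=\delta/\epsilon^\nu$.

The divisor of $g$ is the copy of $D'$ in $A_1$. If $Z\not\subset|D'|$, then $\widetilde Z$ does not contain the copy of $W$. For if $Z\subset|E|$, then $\widetilde Z\subset A_2$. Otherwise $\widetilde Z$ is the blowup $Z_\nu$, and by Lemma \ref{two}a applied to $Z$, no component of $A_1\cap Z_\nu$ lies in $|E|$.

So there are three kinds of terms. The components of $D^h$ contribute the coefficient of $W$ in $\dv(t)\cdot D^h$. A component $Z\subset|D'|$ of $\{t=0\}$ contributes the coefficient of $W$ in
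$$\dv_Z(t^{a_Z}/g^{b_Z})=\dv_Z(t^{a_Z}/\delta^{b_Z})+\nu b_Z\,E\cdot Z.$$
In both cases $A_{\mathfrak p}$ is a local ring of the normal space $B$. Finally, $g$ restricts to a fiber coordinate on $q^{-1}(W)$, so this divisor contributes $-\beta_W$. Hence $\beta_W$ is the coefficient of $W$ in $K_0+\nu K_1$.
\end{proof}

\begin{thm}[Multiplicity-Polar Theorem for arbitrary pairs]\label{main}
In the Setup, suppose $k=1$. Then for small $t\ne0$,
\begin{align*}
e_0(0)-e_0(t)&=\mult_Y\Gamma(M)-\mult_Y\Gamma(N)+\kappa_0-e_0(V),\\
e_i(0)-e_i(t)&=\kappa_i-e_i(V)\qquad(1\le i\le d).
\end{align*}
The numbers $e_i(V)$ vanish if $N$ specializes. The numbers $\kappa_i$ all vanish if and only if $\dim\Sigma(0)\le r-2$. Otherwise the first nonzero entry of $(\kappa_d,\dots,\kappa_0)$ is positive.
\end{thm}

\begin{proof}
Take $\nu$ large. The divisor $G$ on $B_\nu$ is proper over $Y$. By commuting the two divisors and applying conservation of number, we see that
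$$I(s)=\int\sigma_{r-1}(\xi,l_N)\;G\cdot\dv(t-s)\cdot[B_\nu]$$
is independent of $s$.

Shrink the representatives so that no component of $|E|$, of $\Sigma$, or of the preimage of $C$ in $T_N(\X)$ lies in a fiber $t=s\ne0$. This does not involve $\nu$. For $s\neq0$, Lemma \ref{two}b shows that $\dv(t-s)\cdot[B_\nu]$ has no component over $(s,0)$, and this cycle pushes forward to $[T_{N(s)}(X(s))]$. Thus $I(s)=e(M_\nu(s),N(s))$.

For $s=0$, the components not lying over the origin push forward to $[T_{N(0)}(X(0))]+V$. They contribute $e(M_\nu(0),N(0))+e(\rho(M_\nu);V)$ to $I(0)$. The remaining components are compact. On them we may replace $G$ by $l_N-\xi$, and the integrand becomes $l_N^r-\xi^r$. Since $\xi$ is the hyperplane class of $T_{M_\nu}(\X)$, by \eqref{deg} they contribute $\mult_Y\Gamma(N)-\mult_Y\Gamma(M_\nu)$. So, for fixed $s\ne0$ and all large $\nu$, Proposition \ref{poly} gives
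\begin{equation}\label{trunc}
\sum_i\bigl(e_i(0)+e_i(V)-e_i(s)\bigr)\nu^i=\mult_Y\Gamma(M_\nu)-\mult_Y\Gamma(N).
\end{equation}

By Lemma \ref{fiber}, the compact part of $\dv(t)\cdot[B_\nu]$ is the sum of $q^*(K_0+\nu K_1)$ and the $b_Z\widetilde Z$ with $Z\subset|E|$. The latter lie in $A_2$. Hence \eqref{push} and \eqref{deg} give
\begin{align*}
\mult_Y\Gamma(M_\nu)&=\sum_{Z\subset|E|}b_Z\int l_M^r[Z]+\int\sigma_{r-1}(l_M,l_\nu)(K_0+\nu K_1)\\
&=\mult_Y\Gamma(M)+\sum_i\kappa_i\nu^i.
\end{align*}
Substitute this in \eqref{trunc} and compare coefficients. This proves the formulas, and shows that $\kappa_i=0$ for $i>d$.

If $\dim\Sigma(0)\le r-2$, then $K_0=K_1=0$. Otherwise Lemma \ref{fiber} and \eqref{pos} show that $\sum\kappa_i\nu^i>0$ for all large $\nu$.
\end{proof}

We first recover Gaffney's formula.

\begin{cor}\label{finite}
Suppose $k=1$ and $\overline M=\overline N$ off a set finite over $Y$. Let $\Delta e$ be $e(M(0),N(0))$ minus the sum of the multiplicities of the pair at all points of a nearby fiber. Then
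$$\Delta e=\mult_Y\Gamma(M)-\mult_Y\Gamma(N)-e_0(V).$$
\end{cor}

\begin{proof}
Here $|D|$ is proper over $Y$, and its special fiber lies over the origin. So $D'=D^h$ and $K_0=\dv(t)\cdot D'$. By conservation of number, $\kappa_0=\int c_0\,\dv(t-s)\cdot D'$. For $s\neq0$ this is the sum of the multiplicities of the pair at the points of $X(s)$ other than $(s,0)$.
\end{proof}

The second hypothesis of \cite[Corollary 1.4]{G1} says that $M$ specializes. Then so does $N$, because $T_N(\X)\to T_M(\X)$ is finite where $\overline M=\overline N$. So $V=0$, and Lemma \ref{arc}, applied to $M$ and $N$, gives his theorem for every $k$. The term $e_0(V)$ cannot be left out in general. With fiber coordinates $x,w$, take $N=(x,t)$ and $M=(x,w)N$. Then $\Delta e=0$, $\Gamma(N)$ is empty, $\Gamma(M)$ is a pair of lines, and $e_0(V)=2$.

\begin{cor}\label{base}
In the Setup, let $k$ be arbitrary. The numbers $e_i(y)$ are constant on a Zariski open dense set $U\subset Y$. If $N$ specializes and $y\in U$, then in the lexicographic order
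$$\bigl(e_d(0),\dots,e_1(0),\,e_0(0)+\mult_Y\Gamma(N)\bigr)\ge\bigl(e_d(y),\dots,e_1(y),e_0(y)\bigr).$$
Equality holds if and only if $\Gamma(M)$ is empty and $\dim\Sigma(0)\le r-2$. In that case the polar variety of $M$ of codimension $d$ is empty, whatever the rank of $M$.
\end{cor}

\begin{proof}
We claim that, for large $\nu$ and all $y$, the fibers over $(y,0)$ satisfy
\begin{equation}\label{dim}
\dim T_{M_\nu}(\X)_{(y,0)}=\max\bigl(\dim T_M(\X)_{(y,0)},\ 1+\dim\Sigma(y)\bigr).
\end{equation}
The space $B_\nu$ maps onto $T_{M_\nu}(\X)$. By Lemma \ref{two}b, its fiber over $(y,0)$ is the union of $q^{-1}(\Sigma(y))$ and the copy in $A_2$ of the fiber of $B$. The generators of $\m^\nu N$ vanish on $A_2$, so the second piece maps onto the fiber of $T_M(\X)$. If $W$ is a component of $\Sigma(y)$ of dimension $w$, then $\int\xi^{w+1}q^*[W]>0$ by \eqref{push} and \eqref{pos}. So the image of $q^{-1}(W)$ has dimension $w+1$. This proves \eqref{dim}.

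Let $U$ be the set of $y$ such that $\dim|E|(y)<r$, $\dim\Sigma(y)<r-1$, and the preimage of $C\cap X(y)$ in $T_N(\X)$ has dimension less than $r$ at every point over $(y,0)$. The complement of $U$ is analytic, by semicontinuity of fiber dimension and the proper mapping theorem. It is not all of $Y$, by a dimension count.

At $y\in U$ the module $N$ specializes, and by \eqref{dim} the fibers of $T_N(\X)$ and $T_{M_\nu}(\X)$ over $(y,0)$ have dimension less than $r$. So along any arc through $y$, both $V$ and the right side of \eqref{trunc} vanish, and the $e_i$ are locally constant. Take $Y$ to be a ball. Any two points of $U$ lie on a complex line meeting $U$ in a connected set, so the $e_i$ are constant on $U$.

Now suppose $N$ specializes. Choose a line through $0$ whose germ lies in none of the countably many germs $Y-U$, $Y_N$ and $Y_{M_\nu}$. By \eqref{trunc} and Lemma \ref{arc}, for $y\in U$ and all large $\nu$,
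\begin{equation}\label{gen}
\sum_i\bigl(e_i(0)-e_i(y)\bigr)\nu^i+\mult_Y\Gamma(N)=\mult_Y\Gamma(M_\nu).
\end{equation}
The right side is nonnegative, which gives the inequality. It is zero exactly when the fiber of $T_{M_\nu}(\X)$ over the origin has dimension less than $r$. With \eqref{dim}, this gives the criterion for equality.

Finally, suppose equality holds and $M$ has rank $e'<e$ on some component of $\X$. Over a general point of that component, $B$ is the blowup of $\PP^{e-1}$ along a linear subspace, and $D$ is $\PP^{e-e'-1}\times\PP^{e'-1}$. So a component of $D'$ maps onto the corresponding component of $T_M(\X)$, with all fibers of dimension at least $e-e'-1$. The fiber of the latter over the origin thus has dimension at most $(r-2)-(e-e'-1)=d+e'-2$. It is therefore missed by the $d+e'-1$ general hyperplanes which define the polar variety of codimension $d$.
\end{proof}

For $N=F$, equality in Corollary \ref{base} says simply that the Segre numbers take their generic values at $0$. The next result extends the principle of specialization of integral dependence, which goes back to Teissier, beyond modules of finite colength \cite{GK}, ideals \cite{GG}, and the pairs of \cite[Corollary 1.6]{G1}.

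\begin{cor}\label{psid}
Suppose $N$ specializes and equality holds in Corollary \ref{base}. Let $g\in N$, and suppose $g|X(y)\in\overline{M(y)}$ at $(y,0)$ for all $y$ in a Zariski open dense set. Then $g\in\overline M$ at the origin of $\X$.
\end{cor}

\begin{proof}
Put $M'=M+\OO_\X g$. For generic $y$, the modules $M_\nu(y)$ and $M'_\nu(y)$ have the same integral closure for all $\nu$. So $(M,N)$ and $(M',N)$ have the same generic Segre numbers. Take $\nu$ large and subtract the two instances of \eqref{gen}. Since $\mult_Y\Gamma(M_\nu)=0$, additivity gives
$$\mult_Y\Gamma(M'_\nu)=-e\bigl(M_\nu(0),M'_\nu(0)\bigr).$$
Both sides must then vanish.

Put $T'=T_{M'_\nu}(\X)$. As the left side is zero, no component of $T'(0)$ lies over the origin. Since $M'_\nu$ specializes, $T'(0)$ is the transform of $X(0)$ by $M'_\nu(0)$. As the right side is zero, $\rho(M_\nu)$ has no zeros on this transform. So it has no zeros on $T'$ near the origin, and $g\in\overline{M_\nu}$.

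This holds for all large $\nu$. For any arc $\psi\colon(\C,0)\to(\X,0)$ with parameter $\tau$, we get
$$\psi^*g\in\bigcap_\nu\bigl(\psi^*M+\tau^\nu\psi^*F\bigr)=\psi^*M.$$
Thus $g\in\overline M$ by the curve criterion.
\end{proof}

We close the section by returning to the problem of scales. The following family shows the behavior that Gaffney reports in \cite{G1} and \cite{G2}.

\begin{eg}\label{scales}
Let $\X=\C\times\C^2$, with coordinates $t,x,w$, and let $N=\OO^2$. Put $J=(x^2,tx,w)$, and let $M$ be generated by $J\cdot(x,0)$ and $(t,x)$. For every $t$, the support of $N(t)/M(t)$ is the line $x=0$, and the multiplicity on a general transverse slice is $2$.

For $t\ne0$, a change of basis makes $M(t)$ equal to $\OO\oplus x^2\m$, so $e(M_\nu(t),N(t))=2\nu+3$. For $t=0$, up to integral closure, $M_\nu(0)$ is the direct sum of $J_1=(x^3,xw,w^\nu)$ and $J_2=(x,w^\nu)$. Its multiplicity is the sum of $e(J_1)=\nu+3$, $e(J_2)=\nu$, and the mixed multiplicity of $J_1$ and $J_2$, which is $\nu$. The total is $3\nu+3$.

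So $e_0$ and the transverse multiplicity are both constant. Yet $M\cong J\oplus\OO$ has the polar curve $x=at$, $w=bt^2$, of degree $1$. In Theorem \ref{main} it is cancelled by $\kappa_0=-1$. As the theorem requires, $\kappa_1>0$, and the weighted number $e_1$ drops from $3$ to $2$.
\end{eg}

\section{Applications}

We give one application to a single module and one to families. The first uses only Proposition \ref{poly}, and holds over very general rings.

For ideals, Rees's theorem was extended to arbitrary colength in \cite{GG} and \cite{PTUV}. For modules, a criterion using a different sequence of $d+p$ numbers is stated in \cite{CJ}. Cid-Ruiz's criterion \cite{C} uses invariants of the inclusion $M\subset M'$, and the polar multiplicities of the two modules separately do not suffice \cite{FJ}. Graded modules are treated in \cite{DRT}. The Segre numbers give a criterion using $d+1$ numbers attached to each module separately.

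\begin{thm}\label{rees}
Let $(R,\m)$ be an equidimensional, universally catenary Noetherian local ring of dimension $d\ge1$, and let $M\subset F=R^p$. For large $\nu$, the Buchsbaum--Rim multiplicity of $M+\m^\nu F$ is a polynomial $\sum_{i=0}^de_i(M,F)\nu^i$. If $M\subset M'\subset F$, then $\overline M=\overline{M'}$ if and only if $e_i(M,F)=e_i(M',F)$ for all $i$.
\end{thm}

\begin{proof}
The Buchsbaum--Rim multiplicity is unchanged by completion, and is additive over the components of dimension $d$ counted with their multiplicities. So for the first assertion we may assume that $R$ is a complete domain. The multiplicity is given by \eqref{def} \cite[Theorem 5.7]{KT}. Since $R$ is finite over a regular local ring, \cite[20.1]{F} applies, and the proofs of Lemma \ref{two}a and Proposition \ref{poly} go through unchanged.

Nested modules of finite colength in $F$ have the same integral closure if and only if they have the same multiplicity \cite[Corollary 5.5]{SUV}. So the Segre numbers agree if and only if $M'\subset\overline{M+\m^\nu F}$ for all large $\nu$. It remains to see that these integral closures intersect in $\overline M$.

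Let $(A,\mathfrak n)$ be the localization of the symmetric algebra of $F$ at its homogeneous maximal ideal. An element of $F$ is integral over a submodule $L$ if and only if it is integral over the ideal $LA$; to see this, clear denominators and take a homogeneous part of the equation. So an element of the intersection is integral over $MA+\mathfrak n^\nu$ for every $\nu$. In a Noetherian local ring $\bigcap_\nu\overline{I+\mathfrak n^\nu}=\overline I$ for every ideal $I$ \cite[\S6.8]{SH}. Hence the element is integral over $M$.
\end{proof}

The second application is to equisingularity. Let $\X$ be as in the Setup, reduced, and defined by a map $\Phi\colon Y\times\C^n\to\C^p$, with $Y=Y\times0\subset\X$. Let $f$ be a function which vanishes on $Y$ and is nonconstant on every component of every fiber. Let $\X^\circ$ be the set where $\X$ is smooth and $f|\X$ is a submersion. The pair $(\X^\circ,Y)$ satisfies W$_f$ at a point of $Y$ if, for $x\in\X^\circ$ near that point, the distance from $Y$ to the tangent space of the level of $f|\X$ through $x$ is at most a constant times the distance from $x$ to $Y$.

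Let $JM_z\subset\OO_\X^{p+1}$ be generated by the partial derivatives of $(\Phi,f)$ with respect to the coordinates on $\C^n$. Its image on $X(y)$ is the Jacobian module $JM(\Phi_y,f_y)$ of the fiber. We use two known facts. First, W$_f$ holds at $(y,0)$ if and only if every $\partial(\Phi,f)/\partial y_j$ lies in $\overline{\m JM_z}$ there \cite[Proposition 2.9]{G1}. Second, W$_f$ holds on a Zariski open dense subset of $Y$ \cite{HMS}.

\begin{thm}\label{wf}
If the Segre numbers $e_i\bigl(\m JM(\Phi_y,f_y),\OO_{X(y)}^{p+1}\bigr)$, $0\le i\le d$, are independent of $y$, then $(\X^\circ,Y)$ satisfies W$_f$ at the origin.
\end{thm}

\begin{proof}
Take $M=\m JM_z$ and $N=\OO_\X^{p+1}$. The Setup holds because $df_y$ is generically nonzero on each component of $X(y)$. Since $N$ is free, it specializes and $\Gamma(N)$ is empty, so equality holds in Corollary \ref{base}. By the two facts above, each $\partial(\Phi,f)/\partial y_j$ satisfies the hypothesis of Corollary \ref{psid}. So it lies in $\overline M$ at the origin, and W$_f$ holds there.
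\end{proof}

In \cite[Theorem 2.10]{G1} the singularities of the fibers are isolated, and the invariant involves a module and a polar variety on the total space. Here the singularities are arbitrary and the invariants are computed on the fibers. If $X(y)$ is not a complete intersection, then $M$ has smaller rank than $N$, which is why we allowed unequal ranks. Gaffney's theorem has a converse; we do not claim one for Theorem \ref{wf}.

In Corollary \ref{base}, constant Segre numbers give the bound on $\Sigma(0)$ as well as an empty polar variety. One might hope for other invariants of the fibers which detect the polar variety alone. There are none, even for modules which are direct summands of $F$ off the origin.

\begin{eg}
Let $\X=\C\times\C^3$, with coordinates $t$ and $x=(x_1,x_2,x_3)$. Using the bilinear dot and cross products, let $M$ and $M'$ be the images of the two maps $\OO^3\oplus\OO^3\to\OO^3\oplus\OO^3$ given by
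$$(a,b)\mapsto\bigl(x\times a-tb,\ (x\cdot b)x\bigr),\qquad(a,b)\mapsto\bigl(x\times a,\ (x\cdot b)x-ta\bigr).$$
Then $M(0)=M'(0)$, and this module has rank $3$ at every $x\ne0$. For $t\ne0$,
$$M(t)=\bigl\{(u,-(x\cdot u)x/t):u\in\OO^3\bigr\},\qquad M'(t)=\bigl\{(-x\times v/t,\,v):v\in\OO^3\bigr\}.$$
Both are graphs of linear maps, so an automorphism of $\OO^6$ carries one to the other. Thus the two families have isomorphic embedded fibers for every $t$.

Both modules have rank $3$ and six generators. So the polar curve is the closure of the set of points with $t\neq0$ whose row space contains a given general point $(\alpha,\beta)$ of $\PP^5$. The row space of $M$ consists of the vectors $(\lambda\times x,-t\lambda)$ with $\lambda\in\C^3$. They all satisfy $\alpha\cdot\beta=0$, so $M$ has no polar curve. The row space of $M'$ consists of the vectors $(-t\lambda,(\lambda\cdot x)x)$. It contains $(\alpha,\beta)$ exactly along the curve $x=s\beta$, $t=-s^2\,\alpha\cdot\beta$. So $M'$ has a polar curve, of degree $2$ over $Y$.
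\end{eg}

\end{document}
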